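# The computational threshold of the hard-core model on bipartite expanders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jenssen, Keevash and Perkins gave counting and sampling algorithms for the hard-core model on bipartite $\alpha$-expanders of maximum degree $\Delta$ at fugacity $\lambda>C\Delta^{4/\alpha}$. The exponent was later improved to $2/\alpha$. We show that $\lambda\ge C(\Delta 2^{1/\alpha}/\alpha+16^{1/\alpha})$ suffices, so a fugacity linear in $\Delta$ is enough for every $\alpha$. For every fixed $\alpha\in(0,1)$ we also find the optimal leading constant. There is an explicit $\kappa$, depending only on $\lfloor 1/\alpha\rfloor$, such that for large $\Delta$ the partition function has an FPTAS when $\lambda\ge(1+\varepsilon)\kappa\Delta$, and is #BIS-hard to approximate when $\lambda_0\le\lambda\le(1-\varepsilon)\kappa\Delta$. For $1/2<\alpha<1$ the threshold is $(2e+o(1))\Delta$.

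## 1. Introduction

The hard-core model on a graph $G$ at fugacity $\lambda$ gives each independent set $I$ probability $\lambda^{|I|}/Z_G(\lambda)$, where $Z_G(\lambda)=\sum_I\lambda^{|I|}$. Approximating $Z_G(1)$ on bipartite graphs is the problem #BIS, whose complexity is open.

Let $G$ be bipartite with sides $L,R$ and $n$ vertices. A subset of one side is *small* if it contains at most half of that side. As in [JKP], $G$ is a *bipartite $\alpha$-expander* if $|N(S)|\ge(1+\alpha)|S|$ for every small set $S$. Let $\mathcal G(\alpha,\Delta)$ be the class of such graphs with maximum degree at most $\Delta$.

The parameters $\alpha\in(0,1]$, $\Delta\ge3$ and $\lambda\in\mathbb Q_{>0}$ are fixed. (The classes with $\alpha>1$ are contained in $\mathcal G(1,\Delta)$.) We call $(\alpha,\Delta,\lambda)$:

- *tractable* if on $\mathcal G(\alpha,\Delta)$ there is a deterministic algorithm approximating $Z_G(\lambda)$ within a factor $e^{\pm\xi}$ (an FPTAS), and a sampler with total variation error $\xi$, both running in time polynomial in $n$ and $1/\xi$;
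- *hard* if approximating $Z_G(\lambda)$ on $\mathcal G(\alpha,\Delta)$ is #BIS-hard under approximation-preserving reductions.

### Previous results

Theorem 1 of Jenssen, Keevash and Perkins [JKP] gives tractability for $\lambda>C\Delta^{4/\alpha}$. Chen, Galanis, Goldberg, Perkins, Stewart and Vigoda [CG+] gave faster randomized algorithms for $\lambda\ge(3\Delta)^{6/\alpha}$. The widest range we know of for $\mathcal G(\alpha,\Delta)$ is $\lambda\ge(C\Delta^2)^{1/\alpha}$, obtained with a randomized algorithm by Friedrich, Göbel, Krejca and Pappik [FGKP].

Much smaller fugacities can be handled on *regular* graphs. For regular $\alpha$-expanders, container methods reach $\lambda\ge C_\alpha\log^2\Delta/\sqrt\Delta$ [JPP, JMP]. All fugacities can be handled on sufficiently strong regular spectral expanders [NP] and on random regular bipartite graphs [KOT, GŠ]. Theorem 2 below shows that these results cannot extend to $\mathcal G(\alpha,\Delta)$ unless #BIS has an FPRAS.

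### New results

For $z\ge1$ define
$$\kappa(z)=\min_{x>0}\frac{e^{2x}(1+e^x)^{z-1}}{x}.$$
Then $\kappa(1)=2e$, and we check in Section 2 that
$$0.67\,(z+3)2^z\le\kappa(z)\le0.71\,(z+3)2^z. \tag{1}$$
Throughout the paper,
$$r=1/\alpha,\qquad s=\lfloor1/\alpha\rfloor .$$

**Theorem 1.** For all $\alpha\in(0,1]$ and $\Delta\ge3$, the triple $(\alpha,\Delta,\lambda)$ is tractable whenever
$$\lambda\ge\max\left\{2(\Delta+16)(3+1/\alpha)\,2^{1/\alpha},\ \ 5\cdot16^{1/\alpha}\right\}.$$

**Theorem 2 (sharp threshold).** For every $\alpha\in(0,1)$ and $\varepsilon>0$ there are $\Delta_0,\lambda_0$ such that for all $\Delta\ge\Delta_0$:

- (a) $(\alpha,\Delta,\lambda)$ is tractable if $\lambda\ge(1+\varepsilon)\kappa(s)\Delta$;
- (b) $(\alpha,\Delta,\lambda)$ is hard if $\lambda_0\le\lambda\le(1-\varepsilon)\kappa(s)\Delta$.

Part (b) follows, after decreasing $\varepsilon$, from a statement that is uniform in $\alpha$.

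**Theorem 3.** For every $\varepsilon\in(0,1/2]$ there is $K=K(\varepsilon)$ with the following property. If $\alpha\le1-\varepsilon$ and $\Delta,\lambda\ge K$, then $(\alpha,\Delta,\lambda)$ is hard in each of these cases:

- (i) $\Delta\ge Ks$ and $\lambda\le(1-\varepsilon)\kappa(s)\Delta$;
- (ii) $\lambda\le2^{s/32}$.

So both the linear dependence on $\Delta$ and the exponential dependence on $1/\alpha$ in Theorem 1 are necessary, unless #BIS has an FPRAS. For $\alpha\le1/2$ and $\Delta\ge C8^{1/\alpha}$, Theorems 1 and 3 locate the threshold at $\Delta2^{1/\alpha}/\alpha$ up to an absolute constant factor. We do not determine the best base of the exponential when $\Delta$ is fixed and $\alpha\to0$.

### Method

We use the polymer model of [JKP]. There, polymers $S$ are counted by size, at a cost of $\Delta^2$ per vertex. But the weight of $S$ is governed by its *excess* $|N(S)|-|S|$, which can be as small as $\alpha|S|$. This mismatch is the source of the exponent $1/\alpha$. Our main new tools, Lemmas 5 and 6, count polymers by excess, paying one factor of $\Delta$ per unit of excess. They need no regularity.

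The hardness proof uses trees whose growth rate matches this count. With these trees we hide an arbitrary hard instance inside an expander.

Several ingredients have well-known antecedents. Encoding a set by the answers to adaptive queries is the idea behind the container methods of Kleitman–Winston and Sapozhenko. Closing a set under a submodular function is familiar from Hrushovski's predimension constructions and Marx's important separators. Passing to a sparse expanding subgraph is in the spirit of work of Benjamini and Schramm. Tuning fugacities with trees of logarithmic size follows [BGGŠ].

## 2. Preliminaries

**The function $\kappa$.** The logarithm of the function being minimized is strictly convex. Its minimizer satisfies $1/x=2+(z-1)e^x/(1+e^x)$, and hence
$$\frac1{z+1}\le x\le\frac2{z+3}. \tag{2}$$
In particular $\kappa$ is continuous. The function being minimized equals
$$2^{z-1}\cdot\frac{e^{(z+3)x/2}}{x}\cdot\cosh(x/2)^{z-1}.$$
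The middle factor has minimum $e(z+3)/2$, attained at $x=2/(z+3)$. The last factor is always at least $1$, and at that point it is at most $\exp\frac{z-1}{2(z+3)^2}\le e^{1/32}$. This proves (1).

**Polymers.** Let $G\in\mathcal G(\alpha,\Delta)$ be large. Expansion gives $|L|\ge\lfloor|R|/2\rfloor$ and vice versa, so both sides are large. We give the definitions for $L$; those for $R$ are symmetric.

A *polymer* is a nonempty small set $S\subseteq L$ such that $G[S\cup N(S)]$ is connected. Put
$$\operatorname{ex}(S)=|N(S)|-|S|,\qquad w(S)=\frac{\lambda^{|S|}}{(1+\lambda)^{|N(S)|}}.$$
A polymer of excess $j$ satisfies
$$j\ge1,\qquad |S|\le rj,\qquad |N(S)|\le(r+1)j,\qquad w(S)\le\lambda^{-j}. \tag{3}$$

Two polymers are *compatible* if their neighbourhoods are disjoint. For a family $\mathcal Q$ of polymers, $\Xi(\mathcal Q)$ is the sum of $\prod_S w(S)$ over all pairwise compatible subfamilies of $\mathcal Q$. Write $\Xi^L$ when $\mathcal Q$ consists of all polymers in $L$.

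A set $X\subseteq L$ is *sparse* if it is a union of pairwise compatible polymers. Such a decomposition is unique. Small sets are sparse, and sparse sets satisfy $|N(X)|\ge(1+\alpha)|X|$. The independent sets $I$ with $I\cap L$ sparse have total weight $(1+\lambda)^{|R|}\Xi^L$.

We also need the following fact from [JKP]:
$$\text{for every independent set $I$, one of $I\cap L$ and $I\cap R$ is small.} \tag{4}$$
To see it, assume $|L|\ge|R|$. If $I\cap L$ is not small, a subset of it of size $\lfloor|L|/2\rfloor$ has more than $|R|/2$ neighbours, and none of them is in $I$.

**Cluster expansion.** A *cluster* $\Gamma$ is a tuple of polymers whose incompatibility graph is connected. Let $\Phi(\Gamma)$ be its Ursell coefficient times $\prod_{S\in\Gamma}w(S)$, and let $\|\Gamma\|=\sum_{S\in\Gamma}|S|$. Write $\Gamma\ni x$ if some polymer of $\Gamma$ contains $x$. Suppose that for some $\theta>0$,
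$$\sum_{S:\,b\in N(S)}w(S)e^{2\theta|N(S)|}\le\theta\qquad\text{for all }b\in R. \tag{KP}$$
Summing over $b\in N(S_0)$, for a polymer $S_0$, gives the hypothesis of the Kotecký–Preiss theorem [KP] with both of its auxiliary functions equal to $\theta|N(\cdot)|$. That theorem says that, for every $\mathcal Q$, $\log\Xi(\mathcal Q)$ is the absolutely convergent sum of $\Phi(\Gamma)$ over clusters drawn from $\mathcal Q$. Its estimate for clusters incompatible with the polymer $\{x\}$ gives
$$\sum_{\Gamma\ni x}|\Phi(\Gamma)|e^{\theta\|\Gamma\|}\le\theta\deg(x)\qquad(x\in L). \tag{5}$$

The clusters with $\|\Gamma\|\le m$ can be listed, and their values $\Phi(\Gamma)$ computed, in time $ne^{O(m)}$; see [HPR, Theorem 6] and [JKP, Section 2.3]. By (5), discarding the other clusters changes $\log\Xi(\mathcal Q)$ by at most $n\theta\Delta e^{-\theta m}$. So (KP), with $\theta$ fixed, gives an FPTAS for $\Xi(\mathcal Q)$ whenever membership in $\mathcal Q$ can be tested in polynomial time.

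The next lemma is the algorithmic argument of [JKP, HPR] with our constants.

**Lemma 4.** Let $\lambda\ge5\cdot16^r$. Suppose there is $\theta>0$ such that (KP) holds on both sides of every sufficiently large $G\in\mathcal G(\alpha,\Delta)$. Then $(\alpha,\Delta,\lambda)$ is tractable.

*Proof.* By (4), the quantity
$$\widetilde Z=(1+\lambda)^{|R|}\Xi^L+(1+\lambda)^{|L|}\Xi^R$$
counts each independent set once or twice. If $I$ is counted twice, then both of its parts are sparse. Hence $|I\cap R|+(1+\alpha)|I\cap L|\le|R|$, and symmetrically. Adding these inequalities gives $|I|\le n/(2+\alpha)$. Since $Z_G(\lambda)\ge\lambda^{n/2}$,
$$0\le\frac{\widetilde Z}{Z_G(\lambda)}-1\le2^n\lambda^{-n/(4r+2)}\le(4/5)^{n/(4r+2)}.$$
If $n$ is bounded or the last expression exceeds $\xi/10$, brute force takes time polynomial in $1/\xi$. Otherwise we approximate $\widetilde Z$ by the cluster expansion.

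To sample, choose one of the two terms of $\widetilde Z$ with probability proportional to its value; say it is the first. Sample a compatible family of polymers in $L$ with probability proportional to its weight, and let $X$ be its union. Add to $X$ each vertex of $R\setminus N(X)$ independently with probability $\lambda/(1+\lambda)$. The resulting law is within $\xi/10$ of the hard-core distribution.

To sample the compatible family, process the vertices $b\in R$ in order. Let $\mathcal Q$ consist of the polymers that are compatible with those already chosen and are adjacent to no earlier vertex. At most one polymer $S\in\mathcal Q$ adjacent to $b$ is chosen, and its conditional probability is
$$w(S)\,\frac{\Xi(\{S'\in\mathcal Q:S'\text{ compatible with }S\})}{\Xi(\mathcal Q)}\le w(S).$$
By (KP), the choices with $|S|>m$ have total probability at most $\theta e^{-2\theta m}$. For $m=O(\log(n/\xi))$ there are polynomially many other choices, and we can approximate each of their probabilities. So every step can be carried out in polynomial time with error at most $\xi/(10n)$. ∎

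## 3. Counting polymers by excess

Fix $G\in\mathcal G(\alpha,\Delta)$, a vertex $b\in R$, and orderings of $L$ and of its subsets. Let $\mathcal P_j$ be the set of polymers $S\subseteq L$ with $b\in N(S)$ and $\operatorname{ex}(S)=j$.

**Lemma 5.** Let $1\le j\le|L|/(4r)$. To each $S\in\mathcal P_j$ one can assign a polymer $T(S)\supseteq S$ of excess at most $j$ so that, for every real $z\ge1$,
$$\bigl|\{S\in\mathcal P_j:|T(S)|\le zj\}\bigr|\le\frac8{(z+3)\Delta}\bigl(\kappa(z)\Delta\bigr)^j. \tag{6}$$
By (3), the case $z=r$ is a bound on $|\mathcal P_j|$.

*Proof.* **Closures.** For $X\subseteq L$ let
$$f(X)=|N(X)\cup\{b\}|-|X|.$$
This function is submodular. If $X$ is small, then $f(X)\ge1$ and $|X|\le rf(X)$.

For small $X$, consider the small supersets of $X$ that minimize $f$. Let $\operatorname{cl}(X)$ be the first one of maximum cardinality. It has two properties.

- (C1) Every small set $Y\supsetneq\operatorname{cl}(X)$ satisfies $f(Y)>f(\operatorname{cl}(X))$.
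- (C2) If $G[X\cup N(X)\cup\{b\}]$ is connected, then the same holds with $\operatorname{cl}(X)$ in place of $X$.

Property (C1) is immediate. For (C2), a component not containing $b$ would be disjoint from $X$, and its part in $L$ would have positive excess. Deleting that part would decrease $f$.

Now fix $S\in\mathcal P_j$. Call $X$ *good* if $X\cup S$ is small and $f(X\cup S)\le j$. The empty set is good, and adding elements of $S$ preserves goodness. We claim:

- (C3) If $X$ is good, then $T=\operatorname{cl}(X)$ is good and $f(T)\le j$.

Since $X\cup S$ is a small superset of $X$, we have $f(T)\le j$. Hence $|T\cup S|\le2rj\le|L|/2$, so $T\cup S$ is small. The set $T\cap(X\cup S)$ is also a small superset of $X$, so its $f$-value is at least $f(T)$. Submodularity now gives
$$f(T\cup S)\le f(X\cup S)+f(T)-f\bigl(T\cap(X\cup S)\bigr)\le j,$$
which proves (C3).

**Encoding.** We discover $S$ through queries "is $u\in S$?". Let $W$ be the set of vertices that have received the answer yes. Start with $T=\operatorname{cl}(\varnothing)$ and repeat the following.

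1. If $T$ contains an unqueried vertex, query the first such vertex. Call this an *inner* query.
2. Otherwise, if some unqueried vertex has a neighbour in $\{b\}\cup N(W)$, query the first such vertex $u$. Call this an *outer* query. If the answer is yes, replace $T$ by $\operatorname{cl}(T\cup\{u\})$.
3. If neither step applies, stop.

By (C3), all these closures are defined and $f(T)\le j$ throughout. Since $S$ is a polymer adjacent to $b$, the procedure ends with $W=S$. Let $T(S)$ be the final value of $T$. It contains $S$, and by (C2) it is a polymer. Its excess is $f(T(S))\le j$.

Let $t=|S|$, and let $a$ be the number of outer queries answered yes. An outer query concerns a vertex outside the current $T$. So by (C1), each of these $a$ queries strictly increases $f(T)$. Initially $f(T)\ge1$, and therefore $a\le j-1$.

Outer queries concern distinct neighbours of $N(S)$, so there are at most $\Delta(t+j)$ of them. There are at most $|T(S)|-a$ inner queries, and exactly $t-a$ of them are answered yes.

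The procedure depends on $S$ only through the answers. So the string of outer answers and the string of inner answers determine $S$, even when padded with negative answers. With $m=\lfloor zj\rfloor$, the left side of (6) is therefore at most
$$\sum_{a=0}^{j-1}\sum_{t=a}^m\binom{\Delta(t+j)}a\binom{m-a}{t-a}.$$

**Summation.** Let $x$ attain the minimum defining $\kappa(z)$. We have
$$\binom{\Delta(t+j)}a\le(\Delta/x)^a(1+x/\Delta)^{\Delta(t+j)}\le(\Delta/x)^ae^{x(t+j)}.$$
Summing over $t$ by the binomial theorem bounds the double sum by
$$\bigl(e^x(1+e^x)^z\bigr)^j\sum_{a=0}^{j-1}\rho^a,\qquad\text{where }\rho=\frac{\Delta e^x}{x(1+e^x)}.$$
By (2), $\rho\ge(z+3)\Delta/4\ge3$, so the last sum is at most $2\rho^{j-1}$. Since $\rho e^x(1+e^x)^z=\kappa(z)\Delta$, we obtain (6). ∎

Lemma 5 suffices for Theorem 1. To replace $r$ by $s=\lfloor r\rfloor$ in the leading constant, we show that polymers with many more than $s$ vertices per unit of excess are rare.

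**Lemma 6.** There is $C=C(\alpha)\ge1$ such that, for all $j$ and $t$, the number of $T\in\mathcal P_j$ with $|T|=t$ is at most $C^j\Delta^{(s+1)j-t}$.

*Proof.* We may assume that such a polymer exists, so $1\le t\le\min\{rj,|L|/2\}$. Choose positive integers $p,q$, depending only on $\alpha$, with $1/(s+1)<p/q\le\alpha$. Put $c=p+q$ and $h=(s+1)j-t$.

Fix $L'\subseteq L$ of size $\lfloor|L|/2\rfloor$. We first count the polymers $T$ contained in $L'$. Replace each vertex of $L'$ by $c$ copies and each vertex of $R$ by $q$ copies. Every subset of $L'$ is small, so Hall's theorem gives a matching that covers all copies of $L'$. It projects to a subgraph $G'$ of $G$ of maximum degree at most $c$ such that
$$|N_{G'}(X)|\ge(1+p/q)|X|\qquad\text{for all }X\subseteq L'.$$

Split $T$ into *pieces* $T_1,\dots,T_a$ according to the components of $G'[T\cup N_{G'}(T)]$, and put $j_i=|N_{G'}(T_i)|-|T_i|$. The sets $N_{G'}(T_i)$ are disjoint subsets of $N(T)$, so $\sum_ij_i\le j$. Also $j_i>|T_i|/(s+1)$, so $|T_i|\le(s+1)j_i-1$. Summing over $i$ gives $a\le h$.

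Discover $T$ by queries as before, with $W$ the set of known members. If an unqueried vertex shares a $G'$-neighbour with a member of $W$, query the first such vertex. Otherwise make an outer query, to the first unqueried vertex with a $G$-neighbour in $\{b\}\cup N(W)$.

There are at most $c^2t$ queries of the first kind and at most $\Delta(t+j)$ outer queries. Each outer query answered yes starts a new piece, so there are at most $h$ of those. The number of $T\subseteq L'$ is thus at most
$$2^{c^2t}\sum_{i\le h}\binom{\Delta(t+j)}i\le2^{c^2t}\Delta^h(1+1/\Delta)^{\Delta(t+j)}\le2^{c^2t}e^{t+j}\Delta^h.$$

Finally, choose $L'$ uniformly at random. A given set of size $t$ lies in $L'$ with probability
$$\binom{|L'|}t\Big/\binom{|L|}t\ge\left(\frac{|L'|}{e|L|}\right)^t\ge(3e)^{-t}.$$
So the total count is at most $(3e)^t2^{c^2t}e^{t+j}\Delta^h$. Since $t\le rj$, the lemma follows. ∎

## 4. The algorithms

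Assume $\lambda\ge5\cdot16^r$. We verify (KP) with $\theta=\tau/(r+1)$ for a suitable $\tau\in(0,1/2]$. The argument applies equally to both sides of $G$. By (3), the left side of (KP) is at most
$$\sum_{j\ge1}|\mathcal P_j|\,(e^{2\tau}/\lambda)^j.$$
For $j>|L|/(4r)$ we have $|\mathcal P_j|\le2^{|L|}\le16^{rj}$. These terms contribute at most $\sum_{j>|L|/(4r)}(e/5)^j$, which tends to $0$ as $n\to\infty$. By Lemma 4, it remains to bound
$$\Sigma=\sum_{1\le j\le|L|/(4r)}|\mathcal P_j|\,(e^{2\tau}/\lambda)^j$$
by a constant smaller than $\theta$.

**Proof of Theorem 1.** Take $\tau=1/2$. By (1) and the hypothesis, $\lambda\ge e\kappa(r)(\Delta+16)$. Lemma 5 with $z=r$ gives
$$\Sigma\le\frac8{(r+3)\Delta}\sum_{j\ge1}\left(\frac\Delta{\Delta+16}\right)^j=\frac1{2(r+3)}<\theta.\qquad∎$$

**Proof of Theorem 2(a).** Choose $\eta>0$ and $\tau\in(0,1/2]$, depending only on $\alpha$ and $\varepsilon$, such that
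$$\beta:=\frac{e^{2\tau}\kappa(s+\eta)}{(1+\varepsilon)\kappa(s)}<1.$$
By Lemma 5, the polymers $S\in\mathcal P_j$ with $|T(S)|\le(s+\eta)j$ contribute at most $(2/\Delta)\sum_{j\ge1}\beta^j$ to $\Sigma$.

For every other $S\in\mathcal P_j$, the polymer $T(S)$ is adjacent to $b$, has excess at most $j$, and has size in $((s+\eta)j,\,rj]$. By Lemma 6 there are at most $rj^2C^j\Delta^{(1-\eta)j}$ such polymers. Each has at most $2^{rj}$ subsets. Since $\lambda\ge\Delta$, these $S$ contribute at most $\sum_{j\ge1}(C'\Delta^{-\eta})^j$, where $C'=C'(\alpha)$.

Both contributions tend to $0$ as $\Delta\to\infty$, while $\theta$ does not depend on $\Delta$. The assumption $\lambda\ge5\cdot16^r$ also holds for large $\Delta$. ∎

## 5. Hardness

We now prove Theorem 3. Assume its hypotheses, with $K\ge4800$ sufficiently large in terms of $\varepsilon$. Constants in $O(\cdot)$ may depend on $\varepsilon,\alpha,\Delta,\lambda$.

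We reduce from the following theorem of Cai, Galanis, Goldberg, Guo, Jerrum, Štefankovič and Vigoda [Cai+]: *for every fixed fugacity greater than $4$, approximating the hard-core partition function on bipartite graphs of maximum degree $3$ is #BIS-hard.* We use it at fugacity $\lambda/4$.

Write $Z_F(\lambda,\mu)$ for the partition function of a bipartite graph $F$ with fugacity $\lambda$ on the left and $\mu$ on the right. Call $F$ *thin* if its maximum degree is at most $\Delta-2$ and $|N_F(X)|\ge(1+\alpha)|X|$ for **every** set $X$ of left vertices. We first simulate the hard instance by a thin graph, and then attach the thin graph to an expander.

The *value* of a rooted tree is the weight of its independent sets containing the root, divided by the weight of those avoiding the root. If the root has fugacity $a$ and the subtrees at its children have values $y_i$, then the value is $a\prod_i(1+y_i)^{-1}$. Joining the root of a tree of value $y$ to a vertex $v$ is equivalent to dividing the fugacity of $v$ by $1+y$ and multiplying the partition function by that of the tree.

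### 5.1 A thin tree with an almost empty root

This is the step where $\kappa(s)$ appears.

**Lemma 7.** There is a tree $P$, rooted at a right vertex and depending only on $\alpha,\Delta,\lambda$, such that:

- (a) its value at fugacities $(\lambda,\mu)$ is at most $1/300$ for every $\mu\in(0,\lambda]$;
- (b) the tree $P^*$, formed by joining a new left vertex to the roots of two copies of $P$, is thin.

*Proof.* By the tree recursion, the value of a tree rooted on the right increases with $\mu$. So for (a) we may take $\mu=\lambda$.

For the expansion in (b), it suffices to select two neighbours of each left vertex so that the selected pairs form a forest whose components have at most $s$ edges. Any $k$ edges of such a forest span at least $k+k/s\ge(1+\alpha)k$ vertices.

Let $P_0$ be a single right vertex. Its value is $\lambda$.

*Case (i).* Put $D=\Delta-s-2\ge(1-3/K)\Delta$. For large $K$ we have $\lambda\le(1-\varepsilon/2)\kappa(s)D$.

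Given $P_i$, form a *star* from $s+1$ copies of $P_i$, with roots $c_0,\dots,c_s$, and new left vertices $u_1,\dots,u_s$, where $u_k$ is joined to $c_0$ and $c_k$. To obtain $P_{i+1}$, take $D$ such stars and join a new root to the vertex $u_1$ of each.

Select the pair $\{c_0,c_k\}$ for each vertex $u_k$, and select the two roots for the new vertex of $P_i^*$. Every right vertex serves as some $c_k$ in at most one star, and the two roots serve in none. So the selected pairs form a forest as required. The maximum degree is at most $D+s=\Delta-2$. Thus (b) holds for every $P_i$.

Suppose $P_i$ has value $y$, and put $v=\lambda/(1+y)$. A star rooted at $u_1$ has value
$$\zeta=\frac v{1+y(1+v)^{1-s}},$$
and $P_{i+1}$ has value $\psi(y)=\lambda(1+\zeta)^{-D}$. We claim that $\psi(y)<y$ for all $y\in[1/300,\lambda]$. By compactness, $\psi(y)/y$ is then bounded away from $1$ on this interval, so some $P_i$ satisfies (a).

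Fix such a $y$, and put
$$g=\frac{Dv^2(1+v)^{s-1}}\lambda,\qquad\Lambda=\log\frac\lambda y=\log v+\log(1+1/y).$$
Since $v\ge1/2$ and $y\le\lambda/v$, we have $1/\zeta\le2+D/g$. Hence
$$D\log(1+\zeta)\ge\frac D{1+1/\zeta}\ge\left(\frac3D+\frac1g\right)^{-1}. \tag{7}$$
The definition of $\kappa(s)$, with $x=\log v$, gives
$$\log v\le\frac{v^2(1+v)^{s-1}}{\kappa(s)}\le(1-\varepsilon/2)g.$$
(The first inequality is trivial if $v\le1$.) Moreover $g\ge Dv/(1+y)\ge D/(602y)$, so $\log(1+1/y)\le602g/D$. Using also $\Lambda\le\log(300\lambda)$, we get
$$\Lambda\left(\frac3D+\frac1g\right)\le1-\frac\varepsilon2+\frac{602+3\log(300\lambda)}D.$$
By (1), $\log\lambda\le\log\Delta+3s\le\log\Delta+3\Delta/K$. So the right side is less than $1$ when $K$ is large. Together with (7), this gives $D\log(1+\zeta)>\Lambda$, which is the claim.

*Case (ii).* Let $P_{i+1}$ consist of a new root with two left children, each joined to the root of its own copy of $P_i$. The values satisfy
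$$y_{i+1}=\lambda\left(\frac{1+y_i}{1+y_i+\lambda}\right)^2\le\frac{(1+y_i)^2}\lambda.$$
Put $q_i=16y_i/(9\lambda)$. Then $q_1\le1/2$, and $q_{i+1}\le q_i^2$ whenever $y_i\ge3$. Hence $y_i<3$ for some $i\le\lceil\log_2\log_2\lambda\rceil+1$.

Take $P=P_{i+1}$, whose value is at most $16/\lambda\le1/300$. The tree $P^*$ has maximum degree at most $3$. It has fewer than $2^{i+3}\le32\log_2\lambda\le s$ left vertices, each of degree $2$. So (b) holds. ∎

### 5.2 Simulation by a thin graph

**Lemma 8.** Given a bipartite graph $B$ with $m$ vertices and maximum degree at most $3$, a number $\xi\in(0,1/2)$ and a rational $\mu\in[0.99\lambda,\lambda]$, one can compute in polynomial time a thin graph $F_0$ and a number $Q>0$ such that
$$Z_{F_0}(\lambda,\mu)=e^{\pm\xi}\,Q\,Z_B(\lambda/4).$$
The graph $F_0$ has $O(m\log(m/\xi))$ vertices, uniformly in $\mu$.

*Proof.* Let $y_P$ be the value of $P$ at $(\lambda,\mu)$, and put $\lambda'=\lambda/(1+y_P)^2\in[0.99\lambda,\lambda]$.

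Take any bipartite graph $B'$ of maximum degree at most $4$. Join each of its left vertices to the roots of two new copies of $P$, and call the result $F_0$. The left vertices of $F_0$ are covered by vertex-disjoint copies of $P^*$, and the vertices of $B'$ have degree at most $6$. So $F_0$ is thin. Also, $Z_{F_0}(\lambda,\mu)$ is an explicit multiple of $Z_{B'}(\lambda',\mu)$. It remains to choose $B'$.

Work at fugacities $(\lambda',\mu)$. We claim that any target $y^*\in[2,6]$ can be approximated within $e^{\pm\xi/m}$ by the value of a tree rooted on a prescribed side. The tree has size $O(\log(m/\xi))$, and each of its vertices has at most two children.

Let $a$ be the fugacity on the prescribed side, and let $a'$ be the other fugacity. Adding a path of two edges above the root transforms a value $y$ into
$$f_1(y)=\frac{a(1+y)}{1+y+a'}.$$
If we also hang a path of two new vertices from the new root, the value becomes
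$$f_0(y)=\frac{f_1(y)}{1+a'/(1+a)}.$$
Since $a,a'\in[0.99\lambda,\lambda]$ and $\lambda\ge1000$, for $y\in[2,6]$ we have
$$0.98\le\frac{f_1(y)}{1+y}\le1.02,\qquad0.48\le\frac{f_0(y)}{1+y}\le0.52.$$
Therefore $f_0([2,6])\supseteq[2,3.3]$ and $f_1([2,6])\supseteq[3.1,6]$. By taking successive preimages, for any $k$ we can find indices with $y^*=f_{i_1}\circ\dots\circ f_{i_k}(y')$ for some $y'\in[2,6]$.

Both maps are contractions of $(0,\infty)$ in the logarithmic metric, because
$$\frac{d\log f_i}{d\log y}=\frac y{1+y}\cdot\frac{a'}{1+y+a'}\le\frac\lambda{1+\lambda}.$$
Apply the same $k$ operations to a single vertex, whose value is $a$. The logarithm of the resulting value is within $(\lambda/(1+\lambda))^k\log\lambda$ of $\log y^*$. Taking $k=O(\log(m/\xi))$ proves the claim.

To form $B'$, join each vertex $v$ of $B$ to such a tree rooted on the opposite side. If $v$ has fugacity $a_v\in\{\lambda',\mu\}$, use the target $4a_v/\lambda-1\in[2.96,3]$. Every vertex of $B$ then has effective fugacity $e^{\pm\xi/m}\lambda/4$. The factor $Q$ is a product of partition functions of trees, which we can compute exactly. ∎

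### 5.3 Embedding in an expander

**Proof of Theorem 3.** Let $B$, $m$ and $\xi$ be as in Lemma 8, and put $k=\lceil\log_2(1/\xi)\rceil$. The graph $F$ will be $F_0$ together with $k$ isolated right vertices, for a value of $\mu$ chosen below. It is thin. Fix now a bound $M=O(m\log(m/\xi))$ on its number of vertices that is valid for all $\mu\in[0.99\lambda,\lambda]$.

**The host graph.** Fix $d=d(\varepsilon)\ge32/\varepsilon$ such that $d-1$ is a prime congruent to $1$ modulo $4$, and take $K>d$. The Ramanujan Cayley graphs of [LPS], replaced by their bipartite double covers when they are not bipartite, have the following properties. They are connected, vertex-transitive, $d$-regular and bipartite, with second eigenvalue at most $2\sqrt d$. They can be constructed in polynomial time, with any prescribed size up to a constant factor.

Let $H$ be such a graph, with sides $L_H,R_H$ of size $n_H$. Tanner's inequality [Tan] gives
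$$|N_H(X)|\ge\frac{|X|}{4/d+|X|/n_H} \tag{8}$$
for every subset $X$ of one side.

Put $h=\lceil\log(2Md/\xi)\rceil$. Take $n_H$ polynomial in $M/\xi$, with $n_H\ge2Md^{2h+1}$ and with $n_H/M$ sufficiently large in terms of $\varepsilon$. Greedily choose a set $U\subseteq L_H$ of $2M$ *ports* at pairwise distances greater than $2h$. We claim that every subset $X$ of one side with $|X|\le(n_H+M)/2$ satisfies
$$|N_H(X)\setminus U|\ge(2-\varepsilon)|X|. \tag{9}$$
If $|X|\le n_H/d$, then (8) gives at least $d|X|/5\ge3|X|$ neighbours. At most $|X|$ of them are ports, because no vertex is adjacent to two ports. If $|X|>n_H/d$, then
$$\frac{|N_H(X)\setminus U|}{|X|}\ge\left(\frac12+\frac\varepsilon8+\frac M{2n_H}\right)^{-1}-\frac{2dM}{n_H}\ge2-\varepsilon.$$

**The instance.** Form $G$ from the disjoint union of $H$ and $F$ by joining each right vertex of $F$ to two ports, using no port twice. The maximum degree of $G$ is at most $\Delta$.

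Consider a small subset of either side of $G$. Its part in $H$ expands by a factor $2-\varepsilon\ge1+\alpha$ into $V(H)\setminus U$, by (9). Its part in $F$ expands by a factor $1+\alpha$ inside $F$ if it is on the left, and by a factor $2$ into $U$ if it is on the right. These target sets are disjoint, so $G\in\mathcal G(\alpha,\Delta)$.

**Polymers of the host.** For a polymer $S$ on either side of $H$, (9) and $\varepsilon\le1/2$ give
$$w(S)\le\widetilde w(S):=\frac{\lambda^{|S|}}{(1+\lambda)^{|N_H(S)\setminus U|}}\le\lambda^{-|S|/2}.$$
By the standard count of connected sets in $H^2$, at most $d(ed^2)^t$ polymers of size $t$ are adjacent to a given vertex $v$. Since $\lambda\ge K$ is large in terms of $d$,
$$\sum_{S:\,v\in N_H(S)}\widetilde w(S)e^{2|N_H(S)|}\le d\sum_{t\ge1}\bigl(e^{2d+1}d^2\lambda^{-1/2}\bigr)^t\le\frac1{300}. \tag{10}$$
In particular, $H$ satisfies (KP) with $\theta=1$.

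By vertex-transitivity, the two sides of $H$ have the same polymer partition function $\Xi$. For $A\subseteq L_H$, let $\Xi_A$ be the partition function of the left polymers that avoid $A$. The ratio $\pi=\Xi_{\{x\}}/\Xi$ does not depend on $x\in L_H$. By (10),
$$1\ge\pi\ge1-\sum_{S\ni x}w(S)\ge\frac{299}{300}.$$

The difference $\log\Xi-\log\Xi_A$ is the sum of $\Phi(\Gamma)$ over the clusters that meet $A$. A cluster containing two ports has $\|\Gamma\|>h$. So for every $A\subseteq U$, (5) gives
$$\left|\log\frac{\Xi_A}\Xi-|A|\log\pi\right|\le\sum_{x\in A}\ \sum_{\Gamma\ni x,\ \|\Gamma\|>h}|\Phi(\Gamma)|\le2Mde^{-h}\le\xi. \tag{11}$$

Put $\mu_*=\lambda\pi^2\in[0.993\lambda,\lambda]$. Using the cluster expansion, compute $\Xi$ within a factor $e^{\pm\xi}$, and compute a rational $\mu\in[0.99\lambda,\lambda]$ with $\mu=e^{\pm\xi/M}\mu_*$. This is the value of $\mu$ used to construct $F_0$. The choice of $H$ and $U$ did not depend on it.

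**The partition function of $G$.** For an independent set $J$ of $F$, let $A(J)$ be the set of ports adjacent to $J$. It contains two ports for each right vertex of $J$. Write $Z_G(\lambda)=Z'+Z''$, where $Z'$ is the weight of the independent sets $I$ for which $I\cap L_H$ is sparse in $H$. By (11),
$$Z'=(1+\lambda)^{n_H}\sum_J\lambda^{|J|}\,\Xi_{A(J)}=e^{\pm\xi}(1+\lambda)^{n_H}\,\Xi\,Z_F(\lambda,\mu_*). \tag{12}$$

For the remaining independent sets, $Y=I\cap R_H$ is sparse, by (4) applied to $H$. Those with $I\cap V(F)=J$ have total weight at most
$$\lambda^{|J|}(1+\lambda)^{n_H-|A|}\sum_{Y\text{ sparse}}\frac{\lambda^{|Y|}}{(1+\lambda)^{|N_H(Y)\setminus A|}},\qquad A=A(J).$$
Decompose $Y$ into polymers. A polymer not adjacent to $A$ contributes its usual weight. Each of the others contributes at most $\widetilde w(S)$, and each port is adjacent to at most one of them. By (10), the sum over $Y$ is at most
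$$\Xi\prod_{x\in A}\Bigl(1+\sum_{S:\,x\in N_H(S)}\widetilde w(S)\Bigr)\le2^{|A|}\,\Xi.$$
Summing over $J$ and using $4\lambda/(1+\lambda)^2\le1$, we get
$$Z''\le(1+\lambda)^{n_H}\,\Xi\,Z_F(\lambda,1).$$
Since $F$ has $k$ isolated right vertices and $\mu_*\ge3$,
$$Z_F(\lambda,1)\le\left(\frac2{1+\mu_*}\right)^kZ_F(\lambda,\mu_*)\le\xi\,Z_F(\lambda,\mu_*).$$

Finally, $Z_F(\lambda,\mu_*)=e^{\pm\xi}Z_F(\lambda,\mu)$. Combining these estimates with (12) and Lemma 8 gives
$$Z_G(\lambda)=e^{\pm4\xi}\,(1+\lambda)^{n_H}\,\Xi\,(1+\mu)^k\,Q\cdot Z_B(\lambda/4).$$
We can construct $G$, and compute the factor $(1+\lambda)^{n_H}\Xi(1+\mu)^kQ$ within $e^{\pm\xi}$, in time polynomial in $m$ and $1/\xi$. So an $e^{\pm\xi}$-approximation to $Z_G(\lambda)$ yields an $e^{\pm6\xi}$-approximation to $Z_B(\lambda/4)$. This is the required reduction. It proves Theorem 3, and with it Theorem 2(b). ∎
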